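\documentclass[3p,times]{elsarticle}
\usepackage{amsmath,amssymb}
\newcommand{\nSD}{n_{\rm SD}}
\newcommand{\zcut}{z_{\rm cut}}
\newcommand{\thetacut}{\theta_{\rm cut}}
\newcommand{\qhat}{\hat q}
\newcommand{\abar}{\bar\alpha}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\Eh}{\mathrm{E}_h}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\begin{frontmatter}

\title{Separating medium-induced radiation from selection bias in Soft Drop observables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the pQCD picture where vacuum-like and medium-induced emissions factorize, three effects shape the Soft Drop observables: incoherent energy loss, medium-induced emissions inside the jet, and the bias due to the steep jet spectrum. We resum the three together, for soft emissions strongly ordered in angle, and obtain the joint distribution of all primary declusterings. The bias acts as an independent deletion of branches. The Soft Drop multiplicity is compound Poisson rather than Poisson, so bias and radiation can cancel in its mean but not in its distribution. We then construct a two-point correlation which separates them. It gives upper and lower bounds on the intrajet yield radiated by a resolved gluon. The bounds involve only moments measured in one inclusive jet sample, and hold for any energy-loss distribution, collision geometry and quark--gluon mixture.
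\end{abstract}

\end{frontmatter}

\section{Introduction}

The substructure of a quenched jet reflects both what the plasma does to the jet and which jets survive a cut on transverse momentum. Caucal, Iancu and Soyez \cite{source} studied this interplay for two Soft Drop (SD) observables, the momentum fraction $z_g$ \cite{SD} and the multiplicity $\nSD$ \cite{ISD}. They used a picture in which vacuum-like emissions (VLEs) occur first and then act as sources of medium-induced emissions (MIEs) \cite{CIMS,CIS}. For jets of fixed initial momentum they estimated the shift of $z_g$ and proposed a Poisson law for $\nSD$, with a mean increased by intrajet MIEs. The effect of the spectrum was obtained by Monte Carlo. It hides the increase of $\nSD$, which leaves a measurement such as \cite{ALICE} without a unique interpretation. A strong bias was also found in \cite{hybrid}.

Other analytic work covers parts of this problem. The energy loss of all resolved partons is resummed by a nonlinear evolution equation \cite{collimator}. Recent developments address colour coherence \cite{BMS}, parton multiplicities \cite{Duan} and energy correlators \cite{MT,Bossi}. These calculations do not count intrajet MIEs as subjets. The calculation closest to ours is \cite{DyG}, for dynamical grooming, which adds the MIEs of the leading parton to the vacuum kernel and quenches the tagged pair (see also \cite{groomed}). Observables less sensitive to the bias have been proposed \cite{lessbias}, but their residual bias is assessed with models.

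Here we treat the three mechanisms together, to all orders, within the assumptions stated in Sec.~\ref{sec:mono}. We obtain the $z_g$, $\theta_g$ and $\nSD$ distributions, and find that the Poisson law fails as soon as a VLE can radiate into the jet. The correlation responsible for this failure leads to our main result, Eq.~\eqref{main}. It determines the intrajet radiation of a resolved gluon up to an error which is itself measurable. To our knowledge, no such bound was known.

\section{Soft Drop observables in the vacuum}

Consider a jet of radius $R$ and measured transverse momentum $p$. Undoing its Cambridge/Aachen tree along the harder subjet gives a set $X$ of points $y=(z,\theta)$ in the primary Lund plane \cite{Lund}. SD accepts the points in
\[
\Omega=\{\zcut(\theta/R)^\beta<z<1/2,\ \ \thetacut<\theta<R\}.
\]
Their number is $\nSD$, and the one with the largest angle is $(z_g,\theta_g)$. All these distributions follow from the functional $G[f]=\avg{\prod_{y\in X}f(y)}$, with $0\le f\le1$.

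We use the following standard identities \cite{Kingman}. If objects $b$ form a Poisson process with mean measure $\mu$, then
\begin{equation}\label{poisson}
\Big\langle\prod_b\phi(b)\Big\rangle=e^{\int\dif\mu\,(\phi-1)},\qquad
\Big\langle\sum_bA(b)\Big\rangle=\int\dif\mu\,A,\qquad
\Cov\Big(\sum_bA(b),\sum_bB(b)\Big)=\int\dif\mu\,AB,
\end{equation}
for $0\le\phi\le1$ and whenever the integrals converge. All counts below are assumed to have finite variance.

In the vacuum, at double logarithmic accuracy, $X$ is itself a Poisson process, with density $\rho=2\alpha_sC_R/(\pi z\theta)$. Hence $\nSD$ is Poisson with mean $a=\int_\Omega\rho$, and
\begin{equation}\label{vac}
p(z_g,\theta_g)=\rho(z_g,\theta_g)\exp\Big[-\int_{\Omega,\,\theta>\theta_g}\rho\Big].
\end{equation}
This distribution is normalized to the total number of jets.

\section{Medium effects for a monochromatic jet}\label{sec:mono}

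For a medium of length $L$ and quenching parameter $\qhat$, the relevant scales are $\omega_c=\qhat L^2/2$, $Q_s=\sqrt{\qhat L}$ and $\theta_c=2/\sqrt{\qhat L^3}$. A VLE becomes an independent source if $\theta>\theta_c$ and $\omega^3\theta^4>2\qhat$ \cite{CIMS}. We denote this condition by $\Theta_{\rm in}$, and set $\abar=\alpha_sN_c/\pi$.

\paragraph{Branches, heads and satellites}
Let $\xi$ specify the flavour of the leading parton and the medium along its path. We call \emph{branch} a gluon emitted by the leading parton, as a VLE or an MIE, together with everything it produces. Our assumptions are the following.
\begin{itemize}
\item[(A)] At fixed $\xi$ the leading parton emits gluons independently, and they evolve independently. The branches $b$ thus form a Poisson process, with some mean measure $\mu_\xi$.
\item[(B)] Angles are strongly ordered. Each branch removes an energy $\epsilon(b)\ge0$ from the jet and leaves a set $X(b)$ of primary points. The total loss is $\epsilon=\sum_b\epsilon(b)$, and $X=\bigcup_bX(b)$.
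\item[(C)] Emissions are soft and $\epsilon\ll p$. The measure $\mu_\xi$ and the fractions $z$ are evaluated with $p$ in place of the initial momentum. No expansion is made in the ratio of a subjet's loss to its own momentum.
\end{itemize}
These are the approximations of the analytic estimates in \cite{source}, except that we let every resolved parton radiate into the jet. They leave the emission rates and the evolution of a branch unspecified.

A branch emitted at angle $\theta$ leaves at most one subjet around its own direction, which we call its \emph{head}. Radiation from the branch at angles smaller than $\theta$ is clustered with the head. Radiation at larger angles is clustered with the leading subjet and gives further primary points, which we call \emph{satellites}. In the vacuum, angular ordering forbids satellites. In the medium, colour decoherence allows them \cite{antenna}.

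Write $f_b=\prod_{y\in X(b)}f(y)$. The first identity in \eqref{poisson} gives the joint law of the loss and of the substructure:
\begin{equation}\label{Z}
Z_\xi[f;\nu]\equiv\Big\langle e^{-\nu\epsilon}\prod_{y\in X}f(y)\Big\rangle
=\exp\int\dif\mu_\xi\,\big[e^{-\nu\epsilon(b)}f_b-1\big].
\end{equation}
Subtracting the exponent at $f=1$,
\begin{equation}\label{tilt}
\frac{Z_\xi[f;\nu]}{Z_\xi[1;\nu]}=\exp\int\dif\mu_h\,(f_b-1),\qquad
\dif\mu_h\equiv e^{-\nu\epsilon(b)}\dif\mu_\xi,\qquad h\equiv(\xi,\nu).
\end{equation}
A monochromatic jet corresponds to $\nu=0$. We keep $\nu$ general for use in Sec.~\ref{sec:steep}.

\paragraph{Evolution of a branch}
To make \eqref{Z} explicit, we neglect the depletion of a source by its own MIEs, as is usual for quenching weights \cite{BDMS}. We also omit emissions formed outside the medium and set $f=1$ in their phase space. These simplifications enter only the explicit formulae, not the general results.

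Let $\dif I_\omega(j)$ be the mean number of primary MIEs of type $j$ from a gluon of energy $\omega$. The cascade of $j$ carries an energy $\epsilon_\theta(j)$ beyond the angle $\theta$ and leaves a set $X(j)$ of subjets. Introduce a Laplace variable $\tau$ for the energy which leaves the head. By \eqref{poisson}, one source in a branch with head angle $\theta$ has the weight
\begin{equation}\label{u}
u_\theta(\omega)=\exp\int\dif I_\omega(j)\Big[e^{-\nu\epsilon_R(j)-\tau\epsilon_\theta(j)}\prod_{y\in X(j),\ \theta_y>\theta}f(y)-1\Big].
\end{equation}
Let $F_\theta(\omega,\vartheta)$ be the mean product of these weights over a gluon $(\omega,\vartheta)$ and its resolved descendants. The VLEs of this gluon are Poisson distributed, softer and at smaller angles, so
\begin{equation}\label{F}
F_\theta(\omega,\vartheta)=u_\theta(\omega)\exp\Big\{2\abar\int^{\omega}\frac{\dif\omega'}{\omega'}\int^{\vartheta}\frac{\dif\vartheta'}{\vartheta'}\,\Theta_{\rm in}\,\big[F_\theta(\omega',\vartheta')-1\big]\Big\}.
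\end{equation}
The subscript does not evolve, because the angle of the head decides which MIEs are satellites. For $f=1$ and $\tau=0$ this is the soft limit of the equation of \cite{collimator}.

Eq.~\eqref{F} is solved by iteration from $F=1$. Indeed, $|e^{-s}-e^{-t}|\le|s-t|$ for $s,t\ge0$. For real $\tau\ge0$ the error after $k$ steps is therefore at most $(2\abar\ell_1\ell_2)^k/(k!)^2$, where $\ell_1$ and $\ell_2$ are the logarithmic widths of the in-medium region.

A head which loses an energy $\eta$ is observed at $z=(\omega-\eta)/p$. The weight of the whole branch is thus
\[
H(\omega,\theta)=\int_0^\infty\dif\eta\,\mathcal P(\eta)\,f\Big(\frac{\omega-\eta}{p},\theta\Big),\qquad
\int_0^\infty\dif\eta\,e^{-\tau\eta}\,\mathcal P(\eta)=F_\theta(\omega,\theta),
\]
with $f=1$ for $z\le0$. Adding the MIEs of the leading parton and the unresolved VLEs, we find
\begin{equation}\label{Zexp}
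\ln Z_\xi=\frac{C_R}{N_c}\Big\{\ln u_0(p)\big|_{\tau=0}+2\abar\int^{p/2}\frac{\dif\omega}{\omega}\int^R\frac{\dif\theta}{\theta}\Big[\Theta_{\rm in}\,(H-1)+\Theta(\theta_c-\theta)\,(f-1)\Big]\Big\}.
\end{equation}

\paragraph{The $z_g$ and $\nSD$ distributions}
Map each branch to its widest point in $\Omega$, if it has one. By \eqref{tilt} the images form a Poisson process, with some density $\rho_h$, and $(z_g,\theta_g)$ is the widest image. Hence \eqref{vac} holds in the medium with $\rho$ replaced by $\rho_h$. Explicitly, $\rho_h(y)=\delta\ln Z_\xi/\delta f(y)$, evaluated with $f=0$ on the part of $\Omega$ at angles larger than $\theta_y$ and $f=1$ elsewhere. In particular, the $(z_g,\theta_g)$ distribution cannot distinguish satellites from independent emissions.

The multiplicity can. Setting $f=x$ on $\Omega$ and $f=1$ elsewhere gives a compound Poisson law,
\begin{equation}\label{compound}
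\sum_nP_n\,x^n=\exp\sum_{k\ge1}\lambda_k(x^k-1),\qquad
\Var\nSD-\avg{\nSD}=\sum_kk(k-1)\lambda_k,
\end{equation}
where $\lambda_k$ is the $\mu_h$-measure of the branches with $k$ points in $\Omega$. This is the structure familiar from clan models \cite{clan}.

As an example, take the first iterate $F=u$, neglect the shift of the head, and let each MIE leave at most one point. Then $u=q\,e^{m(x-1)}$. Here $q(\omega)$ is the quenching factor of one gluon, and $m(\omega,\theta)$ is the number of its MIEs in $\Omega$ at angles above $\theta$, weighted by $e^{-\nu\epsilon_R}$. Let $\Omega$ lie in the in-medium region, with indicator function $\chi$. Then
\begin{equation}\label{example}
\sum_k\lambda_k(x^k-1)=\frac{C_R}{N_c}\Big\{m(p,0)(x-1)+2\abar\int\frac{\dif\omega}{\omega}\frac{\dif\theta}{\theta}\,\Theta_{\rm in}\,q\,\big[x^{\chi}e^{m(x-1)}-1\big]\Big\}.
\end{equation}
The Poisson law of \cite{source} follows on setting $q=1$ and dropping $m$ inside the integral. The dropped terms start at first order in $m$. They raise the mean, as noted for $z_g$ in \cite{CIS}. They also make the variance exceed the mean, by the integral of $q\,(2\chi m+m^2)$ over the in-medium VLE spectrum.

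\section{Including the steeply falling spectrum}\label{sec:steep}

\paragraph{The bias deletes branches}
A jet observed at $p$ was produced at $p+\epsilon$. We assume that the production spectrum is a positive superposition of exponentials,
\begin{equation}\label{cm}
\sigma_\xi(p+\epsilon)=\int g_\xi(\dif\nu)\,e^{-\nu\epsilon},\qquad g_\xi\ge0 .
\end{equation}
This is exact for a power law, since $(p+\epsilon)^{-N}=\int_0^\infty\dif\nu\,\nu^{N-1}e^{-\nu(p+\epsilon)}/\Gamma(N)$. It also holds for sums of power laws with exponential cut-offs. The usual quenching-weight approximation keeps the single value $\nu=N/p$ \cite{BDMS}.

The cross-section weighted by $\prod f$ is $\int\dif\xi\int g_\xi(\dif\nu)\,Z_\xi[f;\nu]$. Using \eqref{tilt}, the functional of the selected jets is
\begin{equation}\label{master}
G[f]=\Eh\exp\int\dif\mu_h\,(f_b-1),
\end{equation}
where $\Eh$ averages over $h$ with probability proportional to $\dif\xi\,g_\xi(\dif\nu)\,Z_\xi[1;\nu]$. The selection therefore does exactly two things. It reweights $h$, which changes the flavour content and the path lengths. At fixed $h$, it deletes each branch independently with probability $1-e^{-\nu\epsilon(b)}$, satellites included. All distributions of Sec.~\ref{sec:mono} carry over after the average $\Eh$.

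\paragraph{Shift and bias in $z_g$}
The shift of $z_g$ \cite{shift,source} and the bias are not independent. Suppose that a branch loses energy only to the outside of the jet, with an energy-independent distribution $P(\epsilon)$ whose Laplace transform is $Q(\nu)$. A head observed with $\omega=zp$ was emitted with $\omega+\epsilon$, with density $\dif\omega/(\omega+\epsilon)$. The density of heads relative to the vacuum is then
\begin{equation}\label{r}
r(\omega)=\int\dif\epsilon\,P(\epsilon)\,e^{-\nu\epsilon}\frac{\omega}{\omega+\epsilon}=\int_0^\infty\dif t\,e^{-t}\,Q\Big(\nu+\frac t\omega\Big).
\end{equation}
We have dropped the limit $\omega+\epsilon<p/2$, at a cost of at most $e^{-\nu(p/2-\omega)}$. For the soft BDMPS-Z spectrum $\dif I=\sqrt{\omega_s/\epsilon^3}\,\dif\epsilon$, with $\omega_s=2\abar^2\omega_c$, one has $Q=e^{-2\sqrt{\pi\omega_s\nu}}$ \cite{BDMS}. The substitution $v^2=\nu+t/\omega$ makes the integral Gaussian, and
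\begin{equation}
r(\omega)=Q(\nu)\Big[1-\pi\sqrt{\frac{\omega_s}{\omega}}\;e^{w^2}\,\mathrm{erfc}\,w\Big],\qquad w=\sqrt{\nu\omega}+\sqrt{\frac{\pi\omega_s}{\omega}} .
\end{equation}
At large $\omega$ the bracket becomes $1-\sqrt{\pi\omega_s/\nu}\,/\omega$. This is the form $1-\delta z/z_g$ of \cite{source}, with $p\,\delta z$ equal to the mean loss $-\partial_\nu\ln Q$ of the \emph{selected} branches.

\paragraph{Compensation in $\nSD$}
Let $\mathcal R_n$ be the ratio of the normalized medium and vacuum distributions of $\nSD$. Suppose first that no MIE reaches $\Omega$ and that angles are not broadened. Heads can then leave $\Omega$ but not enter it, so only $\lambda_1$ is non-zero and $\lambda_1\le a$. For a given flavour, $\mathcal R_n=\Eh[e^{a-\lambda_1}(\lambda_1/a)^n]$, which cannot increase with $n$.

Intrajet MIEs raise the mean $\sum_kk\lambda_k$, while each $\lambda_k$ decreases with $\nu$. This is the compensation seen in \cite{source}. It cannot extend to the whole distribution once $\lambda_2>0$. Differentiating \eqref{compound} gives $(n+1)P_{n+1}=\sum_kk\lambda_kP_{n+1-k}$, so at fixed $h$
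\[
a\,\mathcal R_{n+1}\ge\lambda_1\mathcal R_n+\frac{2n\lambda_2}{a}\,\mathcal R_{n-1}.
\]
A decrease $\mathcal R_{n-1}\ge\mathcal R_n\ge\mathcal R_{n+1}$ is therefore possible only for $n\le a(a-\lambda_1)/(2\lambda_2)$.

The rise survives the average over $h$. For $n=2l+i$ with $i=0,1$, we have $P_n\ge e^{-\sum_k\lambda_k}\lambda_1^i\lambda_2^l/l!$. If $\lambda_1,\lambda_2>0$ with non-zero probability, it follows that $\Eh P_n\ge c_1c_2^{\,l}/l!$ for some positive constants. In the vacuum $P_n\le a_g^n/n!$, where $a_g$ is the gluon value of $a$. Since $n!/l!\ge l!$, we find $\mathcal R_n\to\infty$ for any slope of the spectrum.

For small $\lambda_2$ the rise may begin beyond the range where recoil is negligible, so it does not conflict with the Monte Carlo results of \cite{source}. A practical separation should use low moments instead.

\section{A correlation that isolates intrajet radiation}

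The average over $h$ also correlates the points of a jet, so an excess of variance does not prove that satellites exist. However, a satellite always lies at a larger angle than its head. We now use this asymmetry.

\paragraph{The bound}
Choose three bins in the primary Lund plane, with disjoint angular ranges ordered as
\[
\theta(V_1)<\theta(M)<\theta(V_2).
\]
The bin $M$ covers the semi-hard MIEs of interest. The bins $V_1$ and $V_2$ are hard enough to contain no satellites. In the picture of \cite{CIMS,source} this is guaranteed by $zp>\omega_c$. Let $n_1$, $n_M$ and $n_2$ be the numbers of points in the three bins, and define
\begin{align}
D&=\frac{\avg{n_1n_M}}{\avg{n_1}}-\frac{\avg{n_2n_M}}{\avg{n_2}},\qquad\qquad
K=\avg{n_M(n_M-1)}-\avg{n_M}^2,\nonumber\\
W&=\frac{\avg{n_1(n_1-1)}}{\avg{n_1}^2}+\frac{\avg{n_2(n_2-1)}}{\avg{n_2}^2}-\frac{2\avg{n_1n_2}}{\avg{n_1}\avg{n_2}} .
\end{align}
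All averages refer to the same heavy-ion jet sample. Thus $D$ is the yield in $M$ accompanying a narrow hard splitting, minus the yield accompanying a wide one.

Let $S$ be the mean number of satellites in $M$ per head in $V_1$, in that sample. It refers to the parentage of the subjets and cannot be counted directly. Under (A)--(C) and \eqref{cm}, we show that $W\ge0$, $K\ge0$ and
\begin{equation}\label{main}
\boxed{\;D-\sqrt{WK}\;\le\;S\;\le\;D+\sqrt{WK}\;}
\end{equation}
for any $\mu_\xi$ and any distribution of $\xi$.

\paragraph{Derivation}
For a bin $A$, let $n_A(b)$ be the number of points that the branch $b$ leaves in it. By \eqref{master}, the branches at fixed $h$ are Poisson, so the conditional mean of $n_A$ is $\bar n_A(h)=\int\dif\mu_h\,n_A(b)$. The law of total covariance and the last identity in \eqref{poisson} give
\begin{align}
\avg{n_An_B}-\avg{n_A}\avg{n_B}-\delta_{AB}\avg{n_A}&=\Cov_h(\bar n_A,\bar n_B)+C_{AB},\label{cov}\\
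C_{AB}&=\Eh\int\dif\mu_h\;n_A(b)\,\big[n_B(b)-\delta_{AB}\big].\nonumber
\end{align}
The term $C_{AB}\ge0$ counts the pairs of points which belong to the same branch. We evaluate it in three cases.
\begin{itemize}
\item The bins $V_1$ and $V_2$ contain only heads, and a branch has at most one head. Hence $C_{11}=C_{22}=C_{12}=0$.
\item A branch with its head in $V_2$ has its other points at still larger angles, so none is in $M$. Hence $C_{2M}=0$.
\item For a branch with its head in $V_1$, any point in $M$ is a satellite. Hence $C_{1M}=\avg{n_1}\,S$.
\end{itemize}
Now set $\Delta(h)=\bar n_1(h)/\avg{n_1}-\bar n_2(h)/\avg{n_2}$. Inserting \eqref{cov} in the definitions of $D$, $W$ and $K$,
\begin{equation}\label{three}
D=S+\Cov_h(\Delta,\bar n_M),\qquad W=\Var_h\Delta,\qquad K=\Var_h\bar n_M+C_{MM}.
\end{equation}
The Cauchy--Schwarz inequality gives $(D-S)^2\le\Var_h\Delta\,\Var_h\bar n_M\le WK$, which is \eqref{main}. The bound is saturated when $h$ takes two values and $C_{MM}=0$.

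\paragraph{Interpretation}
If there are no satellites, then $D^2\le WK$. This covers arbitrary energy loss of the heads, any change of the quark fraction or of the path-length distribution, and any independent radiation by the total colour charge. None of these effects can produce $D>\sqrt{WK}$. The logic is that of the Cauchy--Schwarz test of photon statistics \cite{Clauser}, which excludes a Poisson source of fluctuating intensity.

The interval \eqref{main} shrinks to the point $S=D$ whenever $\bar n_1/\bar n_2$ does not depend on $h$. The colour factor $C_R$ cancels in this ratio. So does the quenching of the head, if both bins are resolved, cover the same $z$ range, and the loss of a branch does not depend on its angle. What remains is the angular dependence of the quenching, and $W$ measures its effect.

\paragraph{Hard splittings}
The bound does not require the whole jet to be soft. Take $z_0\ll1$ above the three bins, and include in $h$ all primary splittings with $z>z_0$, with their flavours and the full history of their branches. These may follow the complete splitting functions. Given $h$, the softer branches are still Poisson, with the colour factor of the parton being followed at each angle.

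Suppose that the hard branches do not degrade into $V_1$ or $V_2$. They then only add to $n_M$ a number fixed by $h$, which we include in $\bar n_M$. The first two relations in \eqref{three} are unchanged, and $\Var_h\bar n_M\le\Var n_M$. Hence \eqref{main} holds with $K$ replaced by $\Var n_M$.

\paragraph{Expected signal}
Set $f=x$ on $M$ in \eqref{F} and neglect the shift of the head. The mean number of satellites of a resolved branch is $s=\partial_x\ln F|_{x=1}$, which obeys
\begin{equation}
s(\omega,\vartheta)=m_M(\omega)+2\abar\int^{\omega}\frac{\dif\omega'}{\omega'}\int^{\vartheta}\frac{\dif\vartheta'}{\vartheta'}\,\Theta_{\rm in}\,F\,s\;\ge\;m_M(\omega).
\end{equation}
Here $F$ is evaluated at $f=1$, and $m_M$ is the weighted MIE yield of one gluon in $M$. The signal $S$ is the average of $s$ over the heads in $V_1$, with $s=0$ for unresolved heads.

For an order of magnitude, put all MIEs at $k_\perp=Q_s$, as in \cite{source}, and neglect their own energy loss. A bin covering $\theta_-<\theta<\theta_+$ then has
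\[
m_M=2\abar\sqrt{2\omega_c/Q_s}\;\big(\sqrt{\theta_+}-\sqrt{\theta_-}\big).
\]
This is about $0.4$ for $\qhat=1.5$~GeV$^2$/fm, $L=4$~fm, $\alpha_s=0.24$ and $0.15<\theta<0.25$.

As $V_1$ is moved below $\theta_c$, $S$ drops to zero. Scanning $V_1$ thus probes the coherence angle, as does the $\theta_g$ dependence of $R_{AA}$ proposed in \cite{source}. The difference is that flavour selection cannot imitate a violation of $D^2\le WK$. Soft radiation around subjets has also been studied by Monte Carlo in \cite{wakes}.

\paragraph{Range of validity}
Our results follow from (A)--(C) and \eqref{cm}. We have not derived these assumptions from QCD. They neglect power corrections in $z$ and $\epsilon/p$, the underlying event, and the correlations between emissions at comparable angles \cite{Lifson}. The last approximation requires bins which are wide in $\ln\theta$. For $R=0.4$ only one decade lies above $\theta_c\simeq0.04$, so these corrections must be evaluated before \eqref{main} is applied to data. Proton--proton jets, for which $S=0$, provide a control sample. Finally, $S$ counts every satellite of the branch, so it includes medium recoil if this is hard enough to reach $M$.

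\end{document}
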